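# A short proof of the Hölder regularity of geometric subdivision schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ewald, Reif and Sabin proved that decay of relative distortion under a similarity-invariant subdivision scheme implies convergence, $C^1$-regularity and $C^{1,\alpha}$-regularity. They also proved that locally linear schemes inherit second-order Hölder regularity from their linearization. We give short, self-contained proofs of both theorems, each based on one inequality of the form $\|x_{\ell+1}-x_\ell\|\le\varepsilon_\ell\|x_\ell\|$. A supplement shows that the assumption of local linearity can be dropped.

## 1. Results

### Setting

We use the setting of [1], with the theorem numbers of its arXiv version.

A *chain* is a sequence $P=(p_0,\dots,p_{N-1})$ in $\mathbb R^d$. Its *edges* are the vectors $\Delta p_i=p_{i+1}-p_i$. Put $|P|_k=\max_i|\Delta^kp_i|$, and call $P$ *linear* if $|P|_2=0$. Fix $m\ge1$ and $n=2m+1$. A *window* is a chain of $n$ consecutive points. Let $e$ be the first unit vector and $E=(e,2e,\dots,ne)$.

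A *GLUE-scheme* $G$ acts on chains with $N\ge n$ points by
$$(GP)_{2i+\lambda}=g_\lambda(p_i,\dots,p_{i+m}),\qquad \lambda\in\{0,1\},\quad 0\le i<N-m,$$
and has the following properties.

- $G$ commutes with the similarities of $\mathbb R^d$.
- The rules $g_0,g_1$ are $C^{1,\nu}$ near $(e,\dots,(m+1)e)$, where $0<\nu\le1$. By translation invariance, $G$ is then $C^{1,\nu}$ near $E$.
- $GE$ is a linear chain with edge $e/2$. (Its position is also prescribed in [1], but we do not need this.)

Let $\Pi$ be the orthogonal projection of windows onto linear windows. The *relative distortion* of a window is
$$\kappa(W)=|W|_2/|\Pi W|_1,$$
with the value $\infty$ if the denominator vanishes.

Fix a chain $P$, put $P^\ell=G^\ell P=(p_i^\ell)_i$, and let $\kappa_\ell$ be the largest distortion of a window of $P^\ell$. With $L=N-2m$, the chain $P^\ell$ has $2^\ell L+2m$ points. Let $f_\ell:[0,L]\to\mathbb R^d$ be the piecewise linear function with $f_\ell(2^{-\ell}i)=p_i^\ell$.

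**Theorem 1** ([1, Theorems 5.2 and 5.5]).

(a) *If $\kappa_\ell\to0$, then $f_\ell$ converges uniformly to a continuous curve $f$.*

(b) *If $(\kappa_\ell)$ is summable from some index on, then $f\in C^1[0,L]$ and $f'$ vanishes nowhere.*

(c) *If $\kappa_\ell=O(2^{-\alpha\ell})$ as $\ell\to\infty$, where $0<\alpha\le1$, then $f\in C^{1,\alpha}[0,L]$.*

Let $M$ be the linear scheme whose rules are the derivatives of $g_0,g_1$ at $(e,\dots,(m+1)e)$. It commutes with sign changes and permutations of the last $d-1$ coordinates, since these fix $e$. So it acts by a scalar scheme $A$ on the first coordinate and by one scalar scheme $B$ on each of the others. For $d=1$ put $B=A$. The scheme $G$ is *locally linear* if $A=B$.

For $0<\alpha\le1$, a scalar linear scheme is *almost $C^{k,\alpha}$* if it converges for all data, its limits are locally $C^{k,\gamma}$ for every $\gamma<\alpha$, and it is *non-degenerate*: only constant data have a constant limit. We need non-degeneracy only for bi-infinite data. This follows from the same condition for finite chains, applied to each window.

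**Theorem 2** ([1, Theorem 6.5]). *Let $G$ be locally linear, let $A$ be almost $C^{2,\alpha}$, and let $\kappa_\ell\to0$. Then $f\in C^{2,\gamma}[0,L]$ for every $0<\gamma<\min(\alpha,\nu)$.*

### Previous work

The only proofs I know in this generality are those of [1]. There, Theorem 1 is obtained by constructing a family of smooth linear reference schemes and comparing $G$ with one of them. This uses difference schemes, a lemma on generators and a proximity lemma. A separate convex hull argument gives $f'\ne0$. The proof of Theorem 2 also uses multi-step contraction estimates, a joint spectral radius argument, and estimates for third differences and moduli of continuity.

Related results cover parts of the subject. Ewald [2] derives convergence from summability of edge lengths. Dyn and Hormann [3] give conditions for tangent continuity of planar interpolatory schemes. Ratio conditions give $C^1$ limits for monotone scalar interpolatory schemes [4, 5]. Ugail [6] obtains curvature continuity for a particular scheme for which $\kappa_\ell$ need not tend to zero.

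### What is new

1. **The proof of Theorem 1 uses no linear scheme.** Where [1] compares edge lengths at successive levels, we compare edge vectors at the same parameter value. The resulting inequality (2) gives all assertions, including $f'\ne0$. The rules need only be Lipschitz near the standard linear chain.
2. **The proof of Theorem 2 is one norm inequality, (9), used twice.** It needs no difference schemes, spectral radii or third differences.
3. **The conclusions are stronger.** They hold on the closed interval $[0,L]$, whereas [1] works on compact subsets of $(0,L)$. Section 4, which is not needed for Theorems 1 and 2, recovers the remaining regularity theorem of [1] and removes local linearity from Theorem 2.

Normalization by similarities and the Taylor estimate (5) are ideas from [1]. Comparing successive polygons and their slopes is classical [7]. So are telescoping against a linear scheme [8, 9] and the use of stability to bound differences [10]. All estimates we need are proved below.

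Constants may depend on $G$, $P$ and fixed exponents, but not on the level, the window or the parameter $t$.

## 2. Proof of Theorem 1

Call a window *normalized* if $\Pi W=E$. Since $\Pi$ commutes with similarities, $\kappa$ is invariant under them, and every window of finite distortion is similar to a normalized one. The linear map $W\mapsto W-\Pi W$ vanishes on the kernel of $\Delta^2$, so it is $O(|W|_2)$. Hence normalized windows satisfy
$$|W|_2=\kappa(W),\qquad W=E+O(\kappa(W)).\tag{1}$$

**Lemma 1.** *Let $\kappa=\kappa(W)$ be sufficiently small. If $a$ is an edge of $W$ and $b$ is an edge of $GW$, then $a\ne0$ and*
$$|2b-a|\le C\kappa|a|,\qquad \operatorname{diam}(W\cup GW)\le C|a|,\qquad \tfrac12\kappa|a|\le|W|_2\le2\kappa|a|.$$

*Proof.* The claims are invariant under similarities, so let $W$ be normalized. By (1), $W=E+O(\kappa)$, and therefore $GW=GE+O(\kappa)$. Thus $a=e+O(\kappa)$, $2b=e+O(\kappa)$, and all points stay in a fixed ball. For small $\kappa$ we have $\frac12\le|a|\le2$, and the claims follow. ∎

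Assume $\kappa_\ell\to0$, as holds in all three parts of the theorem. Divide $[0,L]$ into the *cells* $[2^{-\ell}i,2^{-\ell}(i+1))$, the last one closed. Let $v_\ell$ be the slope of $f_\ell$, that is, the step function equal to $2^\ell\Delta p_i^\ell$ on cell $i$.

Cell $i$ corresponds to the window $W=(p_i^\ell,\dots,p_{i+2m}^\ell)$. On this cell, $f_\ell$ traverses the first edge of $W$, and $f_{\ell+1}$ traverses the first two edges of $GW$. For $\ell\ge\ell_0$, with $\ell_0$ large, Lemma 1 gives
$$\boxed{|v_{\ell+1}(t)-v_\ell(t)|\le C\kappa_\ell|v_\ell(t)|}\qquad\text{and}\qquad |f_{\ell+1}(t)-f_\ell(t)|\le C2^{-\ell}|v_\ell(t)|.\tag{2}$$
Increase $\ell_0$ so that $C\kappa_\ell\le\frac12$ for $\ell\ge\ell_0$. Then $\log|v_\ell(t)|$ changes by $O(\kappa_\ell)$ in each step. Since $v_{\ell_0}$ takes finitely many values, all nonzero,
$$\bigl|\log|v_\ell(t)|\bigr|\le C+C\sum_{j=\ell_0}^{\ell-1}\kappa_j.\tag{3}$$

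**(a)** The right side of (3) is $o(\ell)$, so $|v_\ell(t)|=2^{o(\ell)}$ uniformly in $t$. By (2), $\|f_{\ell+1}-f_\ell\|_\infty\le2^{-\ell+o(\ell)}$. This is summable, so $f_\ell$ converges uniformly.

**(b)** Now (3) bounds $|v_\ell|$ above and away from zero. Put $T_\ell=\sum_{j\ge\ell}\kappa_j$. By (2), $v_\ell$ converges uniformly to a nowhere vanishing function $v$, and $\|v-v_\ell\|_\infty\le CT_\ell$.

The jumps $2^\ell\Delta^2p_i^\ell$ of $v_\ell$ have size at most $2\kappa_\ell\|v_\ell\|_\infty\le CT_\ell$ by Lemma 1. Points at distance at most $2^{-\ell}$ lie in equal or adjacent cells, so
$$|v(s)-v(t)|\le CT_\ell\qquad\text{if }|s-t|\le2^{-\ell},\ \ell\ge\ell_0.\tag{4}$$
Thus $v$ is continuous. Passing to the limit in $f_\ell(t)=f_\ell(0)+\int_0^tv_\ell$ gives $f'=v$.

**(c)** Here $T_\ell\le C2^{-\alpha\ell}$. For small $|s-t|>0$, choose $\ell$ with $2^{-\ell-1}<|s-t|\le2^{-\ell}$. Then (4) gives $|f'(s)-f'(t)|\le C|s-t|^\alpha$. For larger distances this holds because $f'$ is bounded. ∎

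## 3. Proof of Theorem 2

**Linearization.** Differentiating $G(\rho E+x)=\rho\,GE+x$ in $\rho$ and $x$ shows that $ME=GE$ and that $M$ preserves constants. Here $M=A$ is scalar, so it commutes with similarities. For small $\kappa(W)$ we obtain
$$|GW-AW|_0\le C\kappa(W)^\nu|W|_2.\tag{5}$$
For normalized $W$ this is Taylor's formula at $E$ together with (1). The general case follows by similarity.

**The linear limit.** The limit of $A$ for a bi-infinite sequence $c$ is
$$\Psi c(t)=\sum_ic_i\,\psi(t-i),$$
where $\psi$ is the limit for the unit impulse. The function $\psi$ has compact support and is $C^{2,\gamma}$ for $\gamma<\alpha$. By locality, on $[i,i+1]$ the value $\Psi c(t)$ is an affine combination of $c_i,\dots,c_{i+2m}$ with bounded weights. By the definition of the limit,
$$\Psi(Ac)(2t)=\Psi c(t).\tag{6}$$

Non-degeneracy gives $\|c\|_\infty\le C\|\Psi c\|_\infty$ for bounded $c$. Otherwise, after index shifts, there are sequences $c^{(j)}$ with $\|c^{(j)}\|_\infty=1$, $|c^{(j)}_0|\ge\frac12$ and $\|\Psi c^{(j)}\|_\infty\to0$. A subsequence converges termwise to some $c\ne0$ with $\Psi c=0$. Then $c$ is constant, which is impossible because $\Psi$ preserves constants.

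Write $\Delta_hF=F(\cdot+h)-F$. Applying this bound to $\Delta^kc$ gives
$$\|\Delta^kc\|_\infty\le C\|\Delta_h^kF\|_\infty\qquad\text{for }F(t)=\Psi c(t/h).\tag{7}$$

**The main inequality.** Extend each $P^\ell$ to a finitely supported sequence $c^\ell$ on $\mathbb Z$, as follows. Extend $P^0$ by zeros, and extend $P^{\ell+1}$ by the entries of $Ac^\ell$. Then $R^\ell=c^{\ell+1}-Ac^\ell$ is $GP^\ell-AP^\ell$ extended by zeros.

Put $F_\ell(t)=\Psi c^\ell(2^\ell t)$. By (5) and (7), for large $\ell$,
$$\|R^\ell\|_\infty\le C\kappa_\ell^\nu|P^\ell|_2,\qquad |P^\ell|_2\le C4^{-\ell}\|F_\ell\|_{C^2},\tag{8}$$
where function norms are taken on $\mathbb R$. By (6),
$$F_{\ell+1}-F_\ell=\sum_iR_i^\ell\,\psi(2^{\ell+1}\cdot{}-i).$$
The supports of the summands have bounded overlap, so the sum has $C^{2,\gamma}$-norm at most $C2^{(2+\gamma)\ell}\|R^\ell\|_\infty$. Hence, for $0\le\gamma<\alpha$ and with $C^{2,0}=C^2$,
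$$\boxed{\|F_{\ell+1}-F_\ell\|_{C^{2,\gamma}}\le C2^{\gamma\ell}\kappa_\ell^\nu\,\|F_\ell\|_{C^2}.}\tag{9}$$

**First take $\gamma=0$.** Since $\kappa_\ell\to0$, (9) gives $\|F_\ell\|_{C^2}\le2^{o(\ell)}$. By (3), the first edge of every window of $P^\ell$ has length $2^{-\ell+o(\ell)}$. Lemma 1 therefore gives
$$\kappa_\ell\le2^{\ell+o(\ell)}|P^\ell|_2.\tag{10}$$
Together with (8), this yields $\kappa_\ell\le2^{-\ell+o(\ell)}$.

**Now take $0<\gamma<\min(\alpha,\nu)$.** The right side of (9) is at most $2^{(\gamma-\nu)\ell+o(\ell)}$, which is summable. So $F_\ell$ converges in $C^{2,\gamma}$.

On each cell, $F_\ell(t)$ and $f_\ell(t)$ are affine combinations, with bounded weights, of the same window. Its diameter is at most $2^{-\ell+o(\ell)}$ by Lemma 1. Thus the limit of $F_\ell$ equals $f$ on $[0,L]$. ∎

## 4. Supplement: schemes that are not locally linear

**Theorem 3.** *Let $G$ be any GLUE-scheme, and let $\kappa_\ell\to0$.*

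(a) *If $A$ and $B$ are almost $C^{1,\alpha}$, then $f\in C^{1,\gamma}[0,L]$ for every $0<\gamma<\alpha$.*

(b) *If $A$ and $B$ are almost $C^{2,\alpha}$, then $f\in C^{2,\gamma}[0,L]$ for every $0<\gamma<\min(\alpha,\nu)$.*

Part (a) is [1, Theorem 6.1 and Corollary 6.3]. To my knowledge, part (b) is new for $A\ne B$.

We need some classical linear facts [7, 10], which we prove for completeness.

**Lemma 2.** *Let $S\in\{A,B\}$ be almost $C^{k,\alpha}$, where $k\in\{1,2\}$.*

(i) *If $\Delta^kc$ is constant, then $2^k\Delta^kSc$ is the same constant. Moreover, $n\ge k+2$.*

(ii) *For $0<\gamma<\alpha$, all scalar windows satisfy $|S^rW|_{k+1}\le C2^{-r(k+\gamma)}|W|_{k+1}$, with $C$ independent of $r$.*

*Proof.* Let $\Psi$ and $\psi$ now belong to $S$. Formulas (6) and (7) hold with the same proofs.

(i) The scheme $G$ maps linear chains with edge $u\ne0$ to linear chains with edge $u/2$. Differentiating at $E$ shows that $M$ does so for every $u$. This settles $k=1$ and shows that $\Psi$ maps linear sequences to affine functions.

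For $k=2$ it remains to consider $q_i=i^2$. The sequence $(Sq)_{j+2}-(Sq)_j=(S\Delta q)_j$ is linear with edge $1$. Hence
$$Sq=q/4+(\text{a linear sequence})+z,\qquad z_j=\zeta(-1)^j,$$
for some $\zeta\in\mathbb R$. We must show $z=0$.

The function $\eta=(\Psi q)''$ is continuous, and it is $1$-periodic because $\Delta q$ is linear. Differentiating (6) twice gives
$$\eta(t/2)=\eta(t)+4(\Psi z)''(t).$$
Since $\Psi z(t+1)=-\Psi z(t)$, we get $2\eta(t)=\eta(\frac t2)+\eta(\frac{t+1}2)$. Iterating,
$$\eta(t)=2^{-r}\sum_{j=0}^{2^r-1}\eta\bigl(2^{-r}(t+j)\bigr)\longrightarrow\int_0^1\eta\qquad(r\to\infty).$$
So $\eta$ is constant. Then $\Psi z$ is affine and antiperiodic, hence zero, and $z=0$ by non-degeneracy.

If $n=3$, every window is part of a quadratic sequence. Then $\psi''$ is piecewise constant, continuous and compactly supported. This forces $\psi=0$, which is impossible. So $n\ge5$ when $k=2$.

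(ii) Subtract from $W$ the polynomial of degree at most $k$ that interpolates its first $k+1$ entries. By (i), neither side of the claim changes, and now $|W|_0\le C|W|_{k+1}$. Let $c$ be $W$ extended by zeros. By (6), (7) and $\psi\in C^{k,\gamma}$,
$$|S^rW|_{k+1}\le C\|\Delta_{2^{-r}}^{k+1}\Psi c\|_\infty\le C2^{-r(k+\gamma)}|W|_0.\qquad∎$$

*Proof of Theorem 3.* Let $A,B$ be almost $C^{k,\alpha}$, and put $s=k+\gamma$ with $0<\gamma<\alpha$. Apply Lemma 2(ii) in each coordinate, with an exponent strictly between $\gamma$ and $\alpha$. This lets us fix $r$ such that all windows satisfy
$$|M^rW|_{k+1}\le\tfrac12\,2^{-rs}|W|_{k+1}.$$

By translation and scale invariance, $G$ is $C^{1,\nu}$ near each chain $G^jE$ and has derivative $M$ at that chain. So $G^r$ is $C^{1,\nu}$ near $E$, with derivative $M^r$ at $E$. Since $G^rE$ is linear, Taylor's formula and (1) give
$$|G^rW|_{k+1}\le\tfrac12\,2^{-rs}|W|_{k+1}+C\kappa(W)^\nu|W|_2$$
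for normalized windows of small distortion. By similarity, this holds for all windows of small distortion.

Every window of $P^{\ell+r}$ lies in $G^rW$ for some window $W$ of $P^\ell$, and $n\ge k+2$. So for large $\ell$ the numbers $x_\ell=2^{s\ell}|P^\ell|_{k+1}$ satisfy
$$x_{\ell+r}\le\tfrac12x_\ell+C2^{s\ell}\kappa_\ell^\nu|P^\ell|_2.\tag{11}$$

**(a)** For $k=1$, the last term is $C\kappa_\ell^\nu x_\ell$, which is eventually at most $\frac12x_\ell$. Hence $x_\ell$ is bounded. Since $\gamma<\alpha$ was arbitrary, and since (10) used only $\kappa_\ell\to0$, we obtain
$$|P^\ell|_2\le2^{-(1+\alpha)\ell+o(\ell)},\qquad\kappa_\ell\le2^{-\alpha\ell+o(\ell)}.\tag{12}$$
Theorem 1(c) now applies with every exponent below $\alpha$.

**(b)** Both schemes are almost $C^{1,1}$, so (12) holds with $1$ in place of $\alpha$. Take $k=2$ and $0<\gamma<\min(\alpha,\nu)$. The last term of (11) is then bounded, and hence so is $x_\ell$. Thus, for large $\ell$,
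$$|P^\ell|_3+\kappa_\ell^\nu|P^\ell|_2\le C2^{-(2+\gamma)\ell}.\tag{13}$$

For $\lambda\in\{0,1\}$, the linear map $W\mapsto4(\Delta^2MW)_\lambda-(\Delta^2W)_0$ vanishes on the kernel of $\Delta^3$ by Lemma 2(i), so it is $O(|W|_3)$. Normalizing and using Taylor's formula as before, we get for small $\kappa(W)$
$$\bigl|4(\Delta^2GW)_\lambda-(\Delta^2W)_0\bigr|\le C|W|_3+C\kappa(W)^\nu|W|_2.\tag{14}$$

Let $w_\ell$ be the step function equal to $4^\ell\Delta^2p_i^\ell$ on cell $i$. By (13) and (14), both $\|w_{\ell+1}-w_\ell\|_\infty$ and the jumps of $w_\ell$ are $O(2^{-\gamma\ell})$. As in parts (b) and (c) of Theorem 1, $w_\ell$ converges uniformly to some $w\in C^{0,\gamma}[0,L]$.

For dyadic $t<L$ and large $\ell$, telescoping gives $v_\ell(t)-v_\ell(0)=\int_0^tw_\ell$. In the limit, $f'(t)-f'(0)=\int_0^tw$, and by continuity this holds for all $t$. Hence $f''=w$. ∎
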